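\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumitem}
\usepackage[colorlinks]{hyperref}
\setenumerate[1]{label=(\roman*),leftmargin=*}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{eg}[thm]{Example}
\newtheorem{con}[thm]{Construction}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\exx}{\mathrm{ex}}
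\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\Lift}{Lift}

\title{Abstract tilting theory via lifting from the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a derived equivalence between two small categories over the integers gives rise to equivalences between their representations in arbitrary stable derivators, provided that certain relative Hochschild cohomology groups in degrees at least three vanish. These equivalences can be glued into arbitrary shapes. The abstract reflection theorems of Groth--\v{S}\v{t}ov\'\i\v{c}ek and Dyckerhoff--Jasso--Walde are the case of a star-shaped quiver. The vanishing is automatic if one of the two categories is a quiver or a lattice.

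None of the non-vacuous vanishing conditions can be omitted: we construct finite categories with isomorphic integral category algebras and inequivalent spectral representations. We also prove that two finite quivers, with oriented cycles allowed, are strongly stably equivalent if and only if they are related by reflections.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

The reflection functors of Bern\v{s}te\u{\i}n, Gel$'$fand, and Ponomarev \cite{BGP} compare the representations of two quivers which differ by turning a source into a sink. For finite acyclic quivers over a field, Happel \cite{Hap87} showed that they induce derived equivalences. Groth and \v{S}\v{t}ov\'\i\v{c}ek \cite{GS} removed the restrictions on both the coefficients and the shape. According to their main theorem, the categories $C^-$ and $C^+$, obtained from any small category $C$ by freely attaching a source or a sink to the same finite list of objects, are \emph{strongly stably equivalent}: they have naturally equivalent representations in every stable derivator. Dyckerhoff, Jasso, and Walde \cite{DJW}, building on work of Ladkani \cite{Lad}, showed for stable $\infty$-categories that one can reflect a whole family of sources, parametrized by a small $\infty$-category. Further developments are due to Jasso \cite{Jas} and S\'anchez \cite{San}.

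Each of these results takes a particular kind of derived equivalence and rebuilds it from fibers and cofibers. The purpose of this paper is to prove a theorem which applies to an \emph{arbitrary} derived equivalence, however it was obtained. Consider functors $A\leftarrow C\to B$ between small categories and a triangle equivalence $D(\Z B)\simeq D(\Z A)$ which matches the representable modules coming from $C$. The category $C$ may be empty. Suppose that the relative Hochschild cohomology with coefficients in the stable homotopy groups of spheres satisfies
\begin{equation}\label{eq:hyp}
\HH^{n+2}(B,C;\pi_n\bS)=0\qquad\text{for all }n\geq 1.
\end{equation}
Our main result (Theorem~\ref{thm:main}) says that $A$ and $B$ are then strongly stably equivalent. Moreover, their representations remain equivalent after multiplying by any shape and gluing along $C$ into any other shape. Here are some special cases.
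\begin{enumerate}
\item If $A$ and $B$ are the source and the sink of valence $d$ and $C$ consists of the $d$ outer vertices, we obtain the main theorems of \cite{GS} and \cite{DJW} (Example~\ref{eg:star}).
\item Condition \eqref{eq:hyp} holds whenever $B$ arises from $C$ by freely adjoining objects and arrows, in any number and position. Nothing is required of $A$. In particular, a small category is strongly stably equivalent to a given quiver if and only if it is derived equivalent to it over $\Z$ (Corollary~\ref{cor:free}).
\item The same is true with the quiver replaced by a poset without cohomology above degree two, for instance by any lattice (Corollary~\ref{cor:posets}).
\item There is a variant for other connective ring spectra. It shows that finite lattices which are derived equivalent over $\F_p$ have equivalent representations in $p$-complete spectra. Combined with a recent theorem of Pan \cite{Pan}, this gives a $p$-complete spectral form of the Chapoton--Ladkani--Rognerud conjecture (Example~\ref{eg:CLR}).
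\end{enumerate}

Two further theorems complement this. First, for finite quivers the theorem of \cite{GS} has a converse: strongly stably equivalent finite quivers are related by reflections (Theorem~\ref{thm:quivers}). For acyclic quivers this follows from \cite{Hap87}, as recorded in \cite{San}, and the orientations of a single cycle are classified in \cite[\S10]{GS}. We allow arbitrary loops and oriented cycles.

Second, \eqref{eq:hyp} is needed in every degree. For each $n\geq1$ with $\pi_n\bS\neq0$ there are finite categories with \emph{isomorphic} integral category algebras which satisfy all the conditions in \eqref{eq:hyp} except the $n$-th, and which are not strongly stably equivalent (Theorem~\ref{thm:sharp}). It is pointed out in \cite[\S2]{GS} that strong stable equivalence is a priori stronger than derived equivalence over all rings. These examples show that it is strictly stronger, and we know of no earlier ones. They are not posets, and we leave open whether the restriction on cohomology in (iii) can be dropped when both categories are posets.

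The proof of the main theorem lifts a tilting bimodule along the Postnikov tower of $\bS$. The obstruction theory for modules over square-zero extensions is standard \cite{HA,SAG,Bar}. The idea of lifting tilting complexes goes back to Rickard \cite{Ric91}, who treated complete local rings, and Feng, Treumann, and Yuan \cite{FTY} have lifted derived equivalences of blocks with cyclic defect to $p$-complete ring spectra. The use of pushouts of $\infty$-categories for gluing follows \cite{DJW}.

The paper is arranged as follows. We fix the language in \S\ref{sec:review} and discuss the obstruction groups in \S\ref{sec:HH}. The lifting is carried out in \S\ref{sec:lift} and the main theorem is proved in \S\ref{sec:main}. The applications are in \S\S\ref{sec:appl}--\ref{sec:quivers} and the counterexamples in \S\ref{sec:sharp}. Appendix~\ref{sec:der} contains the passage from $\infty$-categories to derivators.

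\section{Review of spectral presheaves and strong stable equivalences}\label{sec:review}

This section collects notation and some standard facts about base change. We use $\infty$-categories as in \cite{HTT,HA}; the unqualified word \emph{category} refers to an ordinary category. We write $\Map$ for mapping spaces, $\map$ for mapping spectra, and $\cC^A$ for $\Fun(A,\cC)$.

Throughout \S\S\ref{sec:review}--\ref{sec:main}, $R$ is a connective $\mathbb{E}_\infty$-ring and $k=\pi_0R$. The main case is $R=\bS$, $k=\Z$. For a small category $A$ we put
\[
\cP_R(A)=\Fun(A\op,\Mod_R),\qquad h\colon A\to\cP_R(A),\qquad h_a=R[A(-,a)],
\]
where $R[S]$ is the free module on a set $S$. The representable objects $h_a$ are compact generators. An object is \textbf{finite} if it lies in the smallest stable subcategory containing them, and the compact objects are the retracts of the finite ones. A diagram of modules is \textbf{pointwise bounded below} if each of its values is bounded below. Compact objects have this property. The homotopy category of $\cP_k(A)$ is the derived category $D(kA)$ of right modules over the linearization $kA$.

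Restriction along $h$ identifies $R$-linear colimit-preserving functors from $\cP_R(A)$ to a presentable $R$-linear $\infty$-category $\cC$ with objects of $\cC^A$. We write $T_!$ for the extension of $T\colon A\to\cC$. Taking $R=\bS$ and passing to Ind-completions, we obtain natural equivalences
\begin{equation}\label{eq:univ}
\Fun^{\exx}(\cP_\bS(A)^{\mathrm{fin}},\cC)\simeq\cC^A
\qquad\text{and}\qquad
\Fun^{\exx}(\cP_\bS(A)^{\omega},\cC)\simeq\cC^A
\end{equation}
for exact functors on finite and on compact objects. The first holds for all stable $\cC$, and the second for all idempotent complete stable $\cC$.

\begin{lem}\label{lem:base}
Let $A$ be a small category and let $X,Y\in\cP_R(A)$.
\begin{enumerate}
\item A bounded below $R$-module $M$ is $m$-connective if and only if $k\otimes_RM$ is, and then $\pi_mM\cong\pi_m(k\otimes_RM)$. In particular, $k\otimes_R-$ detects equivalences between bounded below modules.
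\item If $X$ is compact, then $k\otimes_R\map(X,Y)\simeq\map(k\otimes_RX,k\otimes_RY)$. If moreover $Y$ is pointwise bounded below, then $\map(X,Y)$ is bounded below.
\item If $X$ is pointwise bounded below and $k\otimes_RX$ is compact (respectively finite), then $X$ is compact (respectively finite).
\end{enumerate}
\end{lem}
\begin{proof}
Statement (i) holds because $k\otimes_R-$ preserves connectivity and does not change the lowest non-zero homotopy group. Statement (ii) is clear for $X=h_a$ and passes to shifts, cofibers, and retracts.

For (iii), represent $k\otimes_RX$ by a complex $P_{m+l}\to\dots\to P_m$ of finitely generated projective $kA$-modules. By (i), $X$ is pointwise $m$-connective. We have $\pi_0\map(h_a,h_{a'})=k[A(a,a')]$, and idempotents split in the homotopy category of $\cP_R(A)$. Hence $P_m=k\otimes_RP$ for a retract $P$ of a finite sum of representables. By (i) and (ii), the inclusion of the bottom term $\Sigma^mP_m\to k\otimes_RX$ lifts to a map $\Sigma^mP\to X$. Its cofiber is pointwise bounded below, and its base change is represented by a shorter complex. After $l+1$ steps we reach an object with vanishing base change, which is zero by (i). In the finite case we can take all $P_r$, and their lifts, to be finite sums of representables.
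\end{proof}

Following \cite[\S2]{GS}, small categories $A$ and $B$ are \textbf{strongly stably equivalent} if there are equivalences $\D^A\simeq\D^B$ for all stable derivators $\D$, pseudo-natural with respect to exact morphisms. We use the following criterion, which is proved in Appendix~\ref{sec:der}.

\begin{prop}\label{prop:morita}
Two small categories $A$ and $B$ are strongly stably equivalent if and only if the $\infty$-categories $\cP_\bS(A)$ and $\cP_\bS(B)$ are equivalent.
\end{prop}

\section{Tilting functors and relative Hochschild cohomology}\label{sec:HH}

Here we describe the input of the main theorem and the groups in which the obstructions lie. We fix functors $i\colon C\to A$ and $j\colon C\to B$ between small categories.

\begin{defn}
A \textbf{derived equivalence over $k$ relative to $C$} is a $k$-linear triangle equivalence $F\colon D(kB)\to D(kA)$ together with isomorphisms $F(h_{jc})\cong h_{ic}$ in $D(kA)$ which are natural in $c\in C$. It is \textbf{finite} if $F$ and $F^{-1}$ preserve finite objects. A \textbf{tilting functor} is a functor $T\colon B\to\cP_k(A)$ such that $T_!\colon\cP_k(B)\to\cP_k(A)$ is an equivalence.
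\end{defn}

The first notion involves only triangulated categories. The missing coherence is automatic.

\begin{lem}\label{lem:tilting}
Given a derived equivalence $F$ over $k$ relative to $C$, there is a tilting functor $T\colon B\to\cP_k(A)$ which induces $Fh$ on homotopy categories and satisfies $Tj\simeq hi$.
\end{lem}
\begin{proof}
The full subcategory of $\cP_k(A)$ on the objects isomorphic to some $F(h_b)$ has discrete mapping spaces, so it is equivalent to its homotopy category. Thus $Fh$ lifts to a functor $T$, and the given natural isomorphism lifts to $Tj\simeq hi$. The $T_b$ are compact generators, and $T_!$ induces equivalences $\map(h_b,h_{b'})\simeq\map(T_b,T_{b'})$. Hence $T_!$ is an equivalence.
\end{proof}

For an abelian group $G$ and a set $S$ let $G[S]=G\otimes\Z[S]$. Consider the restriction map between the Hochschild--Mitchell cochain complexes \cite{Mit} of $B$ and of $C$ with coefficients in the bimodule $G[B(-,-)]$. In degree $m$ it is
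\begin{equation}\label{eq:cochains}
\prod_{b_0\to\dots\to b_m}G[B(b_0,b_m)]\longrightarrow\prod_{c_0\to\dots\to c_m}G[B(jc_0,jc_m)].
\end{equation}

\begin{defn}
The \textbf{relative Hochschild cohomology} $\HH^\ast(B,C;G)$ is the cohomology of the homotopy fiber of \eqref{eq:cochains}. For $C=\emptyset$ we write $\HH^\ast(B;G)$.
\end{defn}

Both complexes are exact functors of $G$, and $\pi_n\bS$ is finite for $n\geq1$. Hence \eqref{eq:hyp} holds if $\HH^m(B,C;\F_p)=0$ for all $m\geq3$ and all primes $p$.

\begin{lem}\label{lem:HH}
For a tilting functor $T\colon B\to\cP_k(A)$ and a discrete $k$-module $G$ we have
\[
\pi_{-m}\fib\big(\map(T,T\otimes_kG)\to\map(Tj,Tj\otimes_kG)\big)\cong\HH^m(B,C;G).
\]
\end{lem}
\begin{proof}
Since $T\simeq T_!h$ and $T_!$ is a $k$-linear equivalence, we may assume that $A=B$ and $T=h$. The first mapping spectrum is then the derived Hom of $kB$-bimodules from $kB$ to $G[B(-,-)]$. As $h_{jc}$ is the left Kan extension of $h_c$, the second is the derived Hom of $kC$-bimodules from $kC$ to $G[B(j-,j-)]$. The bar resolutions give \eqref{eq:cochains}.
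\end{proof}

We call $B$ a \textbf{free extension} of $C$ if it is obtained by first adding a set $V$ of new objects to $C$, and then freely adjoining a set $E$ of arrows between arbitrary objects of $C'=C\sqcup V$.

\begin{lem}\label{lem:vanish}
Let $G$ be an abelian group.
\begin{enumerate}
\item If $B$ is a free extension of $C$, then $\HH^m(B,C;G)=0$ for $m\geq2$.
\item If $B$ is a poset and $C$ a subposet, then $\HH^\ast(B,C;G)$ is the cohomology $H^\ast(B,C;G)$ of the pair of nerves.
\end{enumerate}
\end{lem}
\begin{proof}
Statement (ii), which goes back to \cite{GeS}, is visible from \eqref{eq:cochains}. In (i), every morphism of $B$ is uniquely a word $f_re_r\cdots f_1e_1f_0$ with all $f_s$ in $C'$ and all $e_s$ in $E$. Thus each $\Z[B(-,b)]$ restricts to a sum of representables on $C'$ and on $C$, and the tensor products below agree with the derived ones. Consider the sequence of bimodules
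\[
0\to\bigoplus_{(e\colon x\to y)\in E}\Z[B(y,-)]\otimes\Z[B(-,x)]\to\Z B\otimes_{\Z C'}\Z B\to\Z B\to0,
\]
in which the generator indexed by $e$ goes to $e\otimes1-1\otimes e$. It is exact, since the part lying over a word as above is the augmented chain complex of an interval with $r$ edges. The middle term is the sum of $\Z B\otimes_{\Z C}\Z B$ and of one representable bimodule for each element of $V$. So the cone $W$ of $\Z B\otimes_{\Z C}\Z B\to\Z B$ is quasi-isomorphic to a complex of projective bimodules in homological degrees $0$ and $1$. Now use that $\HH^m(B,C;G)=\Ext^m(W,G[B(-,-)])$.
\end{proof}

\section{Lifting coherent diagrams}\label{sec:lift}

We now set up the obstruction theory, in a form which allows a lift to be prescribed on part of the diagram.

Let $\cA$ be the $\infty$-category of connective $\mathbb{E}_\infty$-algebras $R'$ over $R$ such that $\pi_0R\to\pi_0R'$ is bijective. It has the initial object $R$ and the terminal object $k$, and it contains $R_n=\tau_{\leq n}R$. Let $\cM(R')$ be the $\infty$-category of bounded below $R'$-modules, a functor of $R'$ by base change. We use three facts.
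\begin{enumerate}[label=(\alph*)]
\item The functor $\cM$ sends a square in $\cA$ which is a pullback of spectra to a pullback of $\infty$-categories.
\item The functor $\cM(R)\to\lim_n\cM(R_n)$ is an equivalence.
\item For $n\geq1$ we have $R_n\simeq R_{n-1}\times_{k\oplus\Sigma^{n+1}\pi_nR}k$, where $k\to k\oplus\Sigma^{n+1}\pi_nR$ is the zero section of the trivial square-zero extension.
\end{enumerate}
For connective modules, (a) is \cite[Thm.~16.2.0.2]{SAG}. For connective modules, (b) holds because Postnikov towers converge and modules with homotopy in degrees $0,\dots,m$ are the same over $R$ and over $R_n$ for $n\geq m$. Both statements extend to bounded below modules by shifting, since by Lemma~\ref{lem:base}(i) all components of an object of the limit have the same connectivity. Finally, $R_n\to R_{n-1}$ is a square-zero extension by $\Sigma^n\pi_nR$ \cite[Cor.~7.4.1.28]{HA}. It is therefore a pullback of the zero section $R_{n-1}\to R_{n-1}\oplus\Sigma^{n+1}\pi_nR$, which is itself a pullback of the zero section in (c).

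\begin{prop}\label{prop:lift}
Let $u\colon J\to I$ be a functor between small categories. Let $T\colon I\to\cM(k)$ and $U\colon J\to\cM(R)$ be diagrams together with an equivalence $k\otimes_RU\simeq Tu$. For a discrete $k$-module $G$ put
\[
O(G)=\fib\big(\map(T,T\otimes_kG)\to\map(Tu,Tu\otimes_kG)\big).
\]
If $\pi_{-n-2}O(\pi_nR)=0$ for all $n\geq1$, then there is a diagram $\widetilde T\colon I\to\cM(R)$ with $k\otimes_R\widetilde T\simeq T$ and $\widetilde Tu\simeq U$.
\end{prop}
\begin{proof}
For $R'\in\cA$ let $\Lift_I(R')$ be the fiber over $T$ of the map of spaces
\[
\Fun(I,\cM(R'))^\simeq\to\Fun(I,\cM(k))^\simeq,
\]
and define $\Lift_J(R')$ in the same way using $Tu$. The latter space has the point $R'\otimes_RU$, naturally in $R'$. Let $\Lift(R')$ be the fiber of $\Lift_I(R')\to\Lift_J(R')$ over this point. All three functors send $k$ to a contractible space and preserve the limits in (a) and (b). We have to show that $\Lift(R)$ is non-empty.

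Fix $G$, and let $E_m=k\oplus\Sigma^mG$ for $m\geq1$. Since $E_m\simeq k\times_{E_{m+1}}k$, the space $\Lift_I(E_m)$ is the loop space of $\Lift_I(E_{m+1})$ at the trivial lift $E_{m+1}\otimes_kT$. This is the space of automorphisms of $E_{m+1}\otimes_kT$ lying over the identity of $T$. By Lemma~\ref{lem:base}(i) every endomorphism lying over the identity is invertible. By adjunction, $\Lift_I(E_m)$ is therefore the fiber of $\Map(T,E_{m+1}\otimes_kT)\to\Map(T,T)$ over the identity, that is,
\[
\Lift_I(E_m)\simeq\Map(T,\Sigma^{m+1}T\otimes_kG).
\]
This identification commutes with restriction along $u$ and sends the trivial lift to zero. The lift $E_m\otimes_RU$ of $Tu$ is trivial, because $R\to E_m$ factors through $k$. Hence $\Lift(E_m)\simeq\Omega^\infty\Sigma^{m+1}O(G)$.

Now take $G=\pi_nR$ and $m=n+1$. By hypothesis $\Lift(E_{n+1})$ is connected, and by (a) and (c) there is a fiber sequence
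\[
\Lift(R_n)\to\Lift(R_{n-1})\to\Lift(E_{n+1}).
\]
So the first map is surjective on components for every $n\geq1$. As $\Lift(R_0)$ is contractible, the limit $\Lift(R)\simeq\lim_n\Lift(R_n)$ is non-empty.
\end{proof}

\section{General tilting equivalences}\label{sec:main}

In this section we show that a lift of a tilting functor again induces an equivalence, and we deduce the main theorem.

\begin{thm}\label{thm:R}
Let $R$ be a connective $\mathbb{E}_\infty$-ring, let $i\colon C\to A$ and $j\colon C\to B$ be functors between small categories, and let $F\colon D(kB)\to D(kA)$ be a derived equivalence over $k=\pi_0R$ relative to $C$. Assume that $\HH^{n+2}(B,C;\pi_nR)=0$ for all $n\geq1$. Then there is an $R$-linear equivalence
\[
\Phi\colon\cP_R(B)\to\cP_R(A)
\]
with $\Phi hj\simeq hi$ and with $k\otimes_R\Phi(h_b)\cong F(h_b)$ naturally in $b$. If $F$ is finite, then $\Phi$ and $\Phi^{-1}$ preserve finite objects.
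\end{thm}
\begin{proof}
Let $T$ be the tilting functor of Lemma~\ref{lem:tilting}. Each $T_b$ is compact, so $T$ can be viewed as a diagram $B\times A\op\to\cM(k)$. Its restriction to $C\times A\op$ has the lift $U=hi$ to $\cM(R)$. By Lemma~\ref{lem:HH} the hypothesis of Proposition~\ref{prop:lift} is satisfied. We obtain $\widetilde T\colon B\to\cP_R(A)$ with $k\otimes_R\widetilde T\simeq T$ and $\widetilde Tj\simeq hi$. Each $\widetilde T_b$ is pointwise bounded below, and hence compact by Lemma~\ref{lem:base}(iii). Put $\Phi=\widetilde T_!$, so that $k\otimes_R\Phi(-)\simeq T_!(k\otimes_R-)$.

By Lemma~\ref{lem:base}(ii), $\map(h_b,h_{b'})\to\map(\widetilde T_b,\widetilde T_{b'})$ is a map of bounded below modules whose base change to $k$ is induced by $T_!$. It is thus an equivalence. Since $\Phi$ preserves colimits and the $\widetilde T_b$ are compact, $\Phi$ is fully faithful.

Let $\Psi$ be the right adjoint of $\Phi$, so that $\Psi(Y)(b)=\map(\widetilde T_b,Y)$. By Lemma~\ref{lem:base}(ii) the canonical mate $k\otimes_R\Psi(Y)\to T_!^{-1}(k\otimes_RY)$ is an equivalence, and $\Psi(h_a)$ is pointwise bounded below for $a\in A$. As $T_!^{-1}(h_a)$ is compact, so is $\Psi(h_a)$ by Lemma~\ref{lem:base}(iii). The counit $\Phi\Psi(h_a)\to h_a$ is therefore a map between compact objects. Its base change is the counit of the equivalence $T_!$, so it is an equivalence by Lemma~\ref{lem:base}(i). The essential image of $\Phi$ is closed under colimits and shifts and contains all $h_a$. Hence $\Phi$ is an equivalence.

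If $F$ is finite, then the $T_b$ generate exactly the finite objects of $\cP_k(A)$ as a stable subcategory. So $T_b$ and $T_!^{-1}(h_a)$ are finite, and by Lemma~\ref{lem:base}(iii) so are $\Phi(h_b)$ and $\Psi(h_a)$.
\end{proof}

\begin{con}\label{con:glue}
A \textbf{gluing datum} for $C$ is a functor $g\colon C\times K\to L$, where $K$ and $L$ are small $\infty$-categories. Given one, we form the pushouts of $\infty$-categories
\[
A_g=(A\times K)\sqcup_{C\times K}L\qquad\text{and}\qquad B_g=(B\times K)\sqcup_{C\times K}L.
\]
If $K$ is a point and $g$ is the identity of $C$, these are $A$ and $B$.
\end{con}

We can now prove the main result.

\begin{thm}\label{thm:main}
Let $A\leftarrow C\to B$ be functors between small categories and let $F\colon D(\Z B)\to D(\Z A)$ be a derived equivalence over $\Z$ relative to $C$. Assume that
\[
\HH^{n+2}(B,C;\pi_n\bS)=0\qquad\text{for all }n\geq1.
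\]
Then $A$ and $B$ are strongly stably equivalent. More generally, the following holds for every gluing datum $g\colon C\times K\to L$.
\begin{enumerate}
\item For every idempotent complete stable $\infty$-category $\cC$ there is an equivalence $\cC^{A_g}\simeq\cC^{B_g}$ which commutes with restriction to $L$ and is natural with respect to exact functors. If $F$ is finite, this holds for every stable $\cC$.
\item If $A_g$ and $B_g$ are equivalent to ordinary categories, then they are strongly stably equivalent.
\end{enumerate}
\end{thm}
\begin{proof}
Let $\Phi$ be given by Theorem~\ref{thm:R} for $R=\bS$. It restricts to an equivalence on compact objects, and on finite objects if $F$ is finite. By \eqref{eq:univ}, precomposition with $\Phi$ gives natural equivalences $\cC^A\simeq\cC^B$ for $\cC$ as in (i). They commute with restriction to $C$ because $\Phi hj\simeq hi$. Applying this to $\cC^K$ we get
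\[
\cC^{A_g}\simeq(\cC^K)^A\times_{(\cC^K)^C}\cC^L\simeq(\cC^K)^B\times_{(\cC^K)^C}\cC^L\simeq\cC^{B_g},
\]
which proves (i). For $\cC=\Sp\op$ this reads $\cP_\bS(A_g)\op\simeq\cP_\bS(B_g)\op$, so (ii) follows from Proposition~\ref{prop:morita}.
\end{proof}

\section{Applications to abstract representation theory}\label{sec:appl}

We first locate the known reflection theorems within Theorem~\ref{thm:main}, and then turn to larger classes of shapes.

\begin{eg}\label{eg:star}
Let $C$ be the discrete category on $y_1,\dots,y_d$. Let $A$ have one more object $v$ and arrows $v\to y_r$, and let $B$ have one more object $v$ and arrows $y_r\to v$. In $\cP_\Z(A)$ put $T_{y_r}=h_{y_r}$ and $T_v=\cof(h_v\to\bigoplus_rh_{y_r})$. The defining cofiber sequence gives
\[
\map(T_{y_r},T_v)\simeq\Z,\qquad\map(T_v,T_{y_r})\simeq0,\qquad\map(T_v,T_v)\simeq\Sigma\map(T_v,h_v)\simeq\Z,
\]
and it shows that these objects generate the finite objects as a stable subcategory. So the canonical maps $T_{y_r}\to T_v$ define a tilting functor, and thereby a finite derived equivalence relative to $C$. By Lemma~\ref{lem:vanish}(i), Theorem~\ref{thm:main} applies.

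For $g=(g_1,\dots,g_d)\colon C\times K\to L$, the pushouts $A_g$ and $B_g$ are the two Grothendieck constructions of the diagram $g_1,\dots,g_d\colon K\to L$; see \cite[\S2.1]{DJW}. Repeating this for each source of a finite bipartite quiver gives the equivalence between the representations of the two Grothendieck constructions in \cite[Thm.~2.3]{DJW}. If $K$ is a point and $L$ is a category, then $A_g=L^-$ and $B_g=L^+$, and Theorem~\ref{thm:main}(ii) is the main theorem of \cite{GS}.
\end{eg}

In this example the star $B$ may be replaced by any free extension, and $A$ by any category at all. As usual, a quiver is identified with the free category on it.

\begin{cor}\label{cor:free}
Let $j\colon C\to B$ be a free extension and $i\colon C\to A$ any functor between small categories. There is an equivalence $\Phi\colon\cP_\bS(B)\to\cP_\bS(A)$ with $\Phi hj\simeq hi$ if and only if there is a derived equivalence over $\Z$ relative to $C$. In that case all conclusions of Theorem~\ref{thm:main} hold. In particular, a small category $A$ is strongly stably equivalent to a quiver $Q$, possibly infinite, if and only if $D(\Z A)$ and $D(\Z Q)$ are triangle equivalent.
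\end{cor}
\begin{proof}
An equivalence $\cP_\bS(B)\simeq\cP_\bS(A)$ induces one on $\Z$-module objects, which gives necessity. Sufficiency follows from Lemma~\ref{lem:vanish}(i) and Theorems~\ref{thm:R} and~\ref{thm:main}. For the last statement take $C=\emptyset$ and use Proposition~\ref{prop:morita}.
\end{proof}

\begin{cor}\label{cor:posets}
Let $B$ be a poset with $H^m(B;\F_p)=0$ for all $m\geq3$ and all primes $p$, for example a lattice or a poset with a least or a greatest element. A small category $A$ is strongly stably equivalent to $B$ if and only if $D(\Z A)$ and $D(\Z B)$ are triangle equivalent.
\end{cor}
\begin{proof}
Argue as before, using Lemma~\ref{lem:vanish}(ii).
\end{proof}

Derived equivalences of posets are often established only over fields. One prime at a time, this is enough. Let $\bS_p$ be the $p$-completed sphere spectrum.

\begin{cor}\label{cor:padic}
Let $p$ be a prime and let $A,B$ be finite posets with $H^m(B;\F_p)=0$ for $m\geq2$. If the incidence algebras $\F_pA$ and $\F_pB$ are derived equivalent, then $\cC^A\simeq\cC^B$ for every presentable $\bS_p$-linear $\infty$-category $\cC$. This applies in particular to $p$-complete spectra.
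\end{cor}
\begin{proof}
By \cite{Ric89} there is a tilting complex over $\F_pA$ with endomorphism algebra $\F_pB$. By \cite{Ric91} it lifts to a tilting complex over $\Z_pA$ whose endomorphism algebra $\Lambda$ is free of finite rank over $\Z_p$ with $\Lambda/p\cong\F_pB$. Lift the standard idempotents to orthogonal idempotents $e_b\in\Lambda$. Then $e_{b'}\Lambda e_b$ is free of rank one if $b\leq b'$, and zero otherwise. Choose generators $x_{b'b}$ lifting the standard basis. The scalars defined by $x_{b''b'}x_{b'b}=\lambda_{b,b',b''}x_{b''b}$ form a $2$-cocycle on $B$ with values in $1+p\Z_p$.

This group is isomorphic to $\Z_p$ for odd $p$ and to $\Z_2\times\F_2$ for $p=2$. Since $H^2(B;\F_p)=0$, Nakayama's lemma gives $H^2(B;\Z_p)=0$, so the cocycle is a coboundary. After rescaling the generators we find $\Lambda\cong\Z_pB$, and hence a derived equivalence over $\Z_p$. The groups $\pi_n\bS_p$ are finite $p$-groups for $n\geq1$. Thus Theorem~\ref{thm:R} gives an $\bS_p$-linear equivalence $\cP_{\bS_p}(B)\simeq\cP_{\bS_p}(A)$, and we conclude by the universal property recalled in \S\ref{sec:review}.
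\end{proof}

\begin{eg}\label{eg:CLR}
Let $a,b$ be coprime positive integers, let $L_{a,b}$ be the lattice of north-east paths in an $a\times b$ rectangle, and let $\mathrm{Dyck}_{a,b}$ be the poset of those paths which stay weakly above the diagonal. Chapoton, Ladkani, and Rognerud \cite{CLR} conjectured that $L_{a,b}$ is derived equivalent to $\{1<\dots<a+b\}\times\mathrm{Dyck}_{a,b}$, and the preprint \cite{Pan} proves this over every field. Given that result, Corollary~\ref{cor:padic} shows that the two posets have equivalent representations in $p$-complete spectra for every prime $p$. We do not claim that they are strongly stably equivalent. By Corollary~\ref{cor:posets} this is equivalent to the conjecture over $\Z$.
\end{eg}

\section{Reflections and the classification of finite quivers}\label{sec:quivers}

The goal of this section is the converse of the reflection theorem. Here $k$ is a field, and $D(Q)$ denotes the derived category of covariant $k$-linear representations of a finite quiver $Q$. We write $S_x$ for the one-dimensional representation at a vertex $x$ on which all arrows act by zero, $P_x$ for the representable projective at $x$, and $\mathfrak r$ for the ideal generated by the arrows. A vertex is \textbf{cyclic} if it lies on an oriented cycle.

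Let $F\colon D(Q)\to D(Q')$ be a $k$-linear triangle equivalence. An object $X$ has finite-dimensional total cohomology if and only if $\bigoplus_m\Hom(P,\Sigma^mX)$ is finite-dimensional for all compact $P$. So $F$ and $F^{-1}$ preserve such objects. For them we denote by $[X]$ the alternating sum of the dimension vectors of the cohomology. Path algebras are hereditary, so every complex is the sum of its shifted cohomology modules. Hence for each finite-dimensional indecomposable representation $M$ there is a unique integer $d(M)$ such that $\Sigma^{-d(M)}FM$ is a representation. We abbreviate $d(S_x)$ to $d_x$.

\begin{lem}\label{lem:degree}
Let $k$ be infinite and $Q$ connected, and let $M,N$ be finite-dimensional indecomposable representations of $Q$.
\begin{enumerate}
\item If $\Hom(M,N)\neq0$, then $d(M)\leq d(N)$. If there is an arrow $x\to y$, then $d_x\geq d_y$.
\item We have $d(M)=d_x$ for some vertex $x$, and $[FM]=\sum_x\dim M_x\cdot[FS_x]$.
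\item If $x$ and $y$ are cyclic, then $d_x=d_y$.
\item If $M$ is a quotient of $P_x/\mathfrak r^2P_x$, then $d(M)\leq d_x$, with equality if $x$ is cyclic.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Representations of $Q'$ have non-zero $\Ext^m$ only for $m=0,1$, and an arrow $x\to y$ gives $\Ext^1(S_x,S_y)\neq0$.

(ii) Let $M[t]$ be $M\otimes k[t]$ with each arrow $\alpha$ acting by $t\alpha$, and let $M^\lambda$ be its fiber at $\lambda\in k$. Then $M^1=M$ and $M^0=\bigoplus_xS_x^{\dim M_x}$. For compact $P$, the complex $\RHom(P,M[t])$ is perfect over $k[t]$ with derived fibers $\RHom(P,M^\lambda)$, as one sees by reducing to $P=P_x$. The Euler characteristic of the fibers is constant. Taking for $P$ the preimages under $F$ of the representable projectives of $Q'$ gives the formula for $[FM]$.

Now take $P=F^{-1}(kQ')$, so that the fibers compute the cohomology of $FM^\lambda$. No fiber is zero, so the perfect complex has cohomology of positive rank in some degree $m$. Then every fiber has non-zero cohomology in degree $m$. The cases $\lambda=1$ and $\lambda=0$ give $d(M)=-m=d_x$ for some $x$.

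(iii) Choose a walk $w$ from $x$ to $y$, that is, a path in which arrows may be traversed in either direction. Before $w$, run $s$ times backwards around an oriented cycle through $x$. After $w$, run $s$ times backwards around an oriented cycle through $y$. Then cancel adjacent inverse steps. Each cancellation uses up a forward step, and these all belong to $w$. So for large $s$ we get a reduced walk from $x$ to $y$ whose first and last steps are backward.

The associated string module $W$ has one basis vector for each position on the walk, with the arrows acting along the steps. It is indecomposable, being a tree module in the sense of \cite{CB}. The first basis vector spans a submodule $S_x$, and the last one gives a quotient $S_y$. Hence $d_x\leq d(W)\leq d_y$ by (i), and we conclude by symmetry.

(iv) The surjection $M\to S_x$ gives the inequality. If $x$ lies on an oriented cycle of length $l$, then $W=P_x/\mathfrak r^{l+1}P_x$ has simple top and is thus indecomposable. It surjects onto $M$, and the cycle spans a submodule $S_x$. So $d_x\leq d(W)\leq d(M)$.
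\end{proof}

\begin{lem}\label{lem:terminate}
Let $Q$ be finite and connected with a cyclic vertex. There is no infinite sequence of successive reflections at sources, and none at sinks.
\end{lem}
\begin{proof}
Reflections do not change the oriented cycles, and cyclic vertices are never reflected. In either kind of sequence, every neighbor of $v$ must be reflected between two reflections at $v$. So the number of reflections at $v$ is at most the distance from $v$ to a cyclic vertex.
\end{proof}

\begin{thm}\label{thm:quivers}
The following are equivalent for finite quivers $Q$ and $Q'$, with loops and oriented cycles allowed.
\begin{enumerate}
\item Up to isomorphism, $Q'$ arises from $Q$ by finitely many reflections at sources and sinks.
\item The quivers $Q$ and $Q'$ are strongly stably equivalent.
\item For some field $k$ there is a $k$-linear triangle equivalence $F\colon D(Q)\to D(Q')$.
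\end{enumerate}
\end{thm}
\begin{proof}
That (i) implies (ii) is \cite{GS}, and (ii) implies (iii) by taking the derivator of a prime field. Assume (iii). Tilting complexes are stable under extension of scalars, so by \cite{Ric89} we may assume that $k$ is algebraically closed. Derived equivalences respect blocks, so we may assume that $Q$ and $Q'$ are connected. A finite quiver is acyclic precisely when the morphism spaces between compact objects are finite-dimensional. Thus if $Q$ is acyclic, then so is $Q'$, and (i) is Happel's theorem \cite[\S4]{Hap87}.

Suppose that $Q$ has a cyclic vertex. We are free to reflect $Q$ and to compose $F$ with the derived reflection functor. By Lemma~\ref{lem:terminate} we can arrange that $Q$ has no sources. Then every vertex is reached by a path from a cyclic vertex. By Lemma~\ref{lem:degree}(i) and (iii), after shifting $F$ we have
\begin{equation}\label{eq:normal}
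d_x\leq0\text{ for all }x,\qquad d_x=0\text{ for all cyclic }x.
\end{equation}

Suppose that $v$ is a sink with $d_v<0$, and let $\sigma_vQ$ be the reflected quiver. The reflection functor $D(\sigma_vQ)\to D(Q)$ replaces $M_v$ by the cone of $M_v\to\bigoplus_{v\to x}M_x$. It sends $S_v$ to $\Sigma S_v$, and for $x\neq v$ it sends $S_x$ to a non-zero quotient of $P_x/\mathfrak r^2P_x$. So passing to $\sigma_vQ$ raises $d_v$ by one, and by Lemma~\ref{lem:degree}(iv) it preserves \eqref{eq:normal}. By Lemma~\ref{lem:terminate}, after finitely many such steps $d_v=0$ for all sinks $v$. From every vertex there is a path to a sink or to a cyclic vertex. Hence $d_x=0$ for all $x$ by Lemma~\ref{lem:degree}(i).

By Lemma~\ref{lem:degree}(ii) we now have $d(M)=0$ for all $M$, so $F$ restricts to an equivalence between the categories of finite-dimensional representations. The same lemma, applied to $F$ and $F^{-1}$, shows that these functors act on dimension vectors by mutually inverse matrices of non-negative integers. Such matrices are permutation matrices. The resulting bijection of vertices preserves the Euler form
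\[
\dim\Hom(M,N)-\dim\Ext^1(M,N)=\sum_x\dim M_x\dim N_x-\sum_{x\to y}\dim M_x\dim N_y,
\]
and therefore the number of arrows from any vertex to any other or to itself. So $Q\cong Q'$.
\end{proof}

\section{Necessity of the vanishing conditions}\label{sec:sharp}

In this section we produce categories which can be told apart in spectra but not in any additive category. The source of the examples is that the chain complex of a simplicial set does not remember stable attaching maps.

\begin{con}
Fix $N\geq1$, and let $I$ be the category of the ordinals $[-1]=\emptyset,[0],\dots,[N]$ and monotone maps. A finite simplicial set $K$ of dimension at most $N$ defines a presheaf on $I$, with $K_{-1}$ a point. Let $A(K)$ be the finite category obtained from $I$ by adding an object $\omega$, such that the set of morphisms $[m]\to\omega$ is $K_m$ and the only morphism out of $\omega$ is the identity. The linear category $\Z A(K)$ depends only on the $\Z I$-module $\Z[K]$.
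\end{con}

By the Dold--Kan correspondence, $\Z I$-modules are equivalent to chain complexes in degrees $-1,\dots,N$, and $\Z[K]$ corresponds to the augmented normalized chain complex of $K$. We write $S(m)$ for $\Z$ in degree $m$, and $D(m)$ for the complex $\Z\xrightarrow{1}\Z$ in degrees $m$ and $m-1$. The complexes $D(0),\dots,D(N)$ and $S(-1)$ are projective. The resolution $S(-1)\to D(0)\to\dots\to D(m)$ of $S(m)$ shows that
\begin{equation}\label{eq:ext}
\Ext^r(S(m),M)\cong H_{m-r}(M)\qquad\text{for }r\geq1.
\end{equation}
It also shows that $\Z[K]$, a finite extension of objects $S(m)$, is compact. By Lemma~\ref{lem:base}(iii), $\bS[K]\in\cP_\bS(I)$ is compact as well.

For $R=\bS$ or $R=\Z$ let $\cZ_R(A)=\map(h,h)$, formed in $\Fun(A,\cP_R(A))$. We have $\pi_{-m}\cZ_\Z(A)=\HH^m(A;\Z)$ by Lemma~\ref{lem:HH}. The spectrum $\cZ_\bS(A)$ is the endomorphism spectrum of the identity functor of $\cP_\bS(A)$, so it is an invariant of this $\infty$-category. The next lemma is a spectral form of Happel's exact sequence for one-point extensions \cite{Hap89}.

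\begin{lem}\label{lem:center}
For $R=\bS$ and $R=\Z$ there are equivalences, compatible with base change,
\[
\cZ_R(A(K))\simeq R\oplus\fib\big(R\to\map(R[K],R[K])\big).
\]
The Hurewicz map of $\cZ_\bS(A(K))$ is surjective in degree $-1$ if and only if every endomorphism of the module $\Z[K]$ lifts to an endomorphism of $\bS[K]$.
\end{lem}
\begin{proof}
We first show that the unit $R\to\cZ_R(I)$ is an equivalence. By Dold--Kan, $\Z I$ is Morita equivalent to the path ring $\Lambda$ of a linearly oriented quiver modulo all paths of length two. The bimodule $\Lambda$ has the finite Koszul resolution whose $r$-th term is the sum of the bimodules $\Lambda e_y\otimes e_x\Lambda$ over all paths from $x$ to $y$ of length $r$. Applying $\Hom(-,\Lambda)$ gives the cellular cochain complex of the quiver, which is an interval. So $\cZ_\Z(I)\simeq\Z$. The resolution and Lemma~\ref{lem:base}(iii) also show that $h\in\Fun(I\times I\op,\Sp)$ is compact, and Lemma~\ref{lem:base}(i) and (ii) give $\cZ_\bS(I)\simeq\bS$.

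Now let $A=A(K)$ and let $\iota\colon I\to A$ be the inclusion. We write $\iota_!$ for left Kan extension, of diagrams or of presheaves. In $\Fun(A,\cP_R(A))$, the cofiber of the counit $\iota_!\iota^\ast h\to h$ vanishes on $I$ and has the value $W=\cof(\iota_!R[K]\to h_\omega)$ at $\omega$. It is thus left Kan extended from $\omega$. Mapping into $h$ and using that $\iota_!\colon\cP_R(I)\to\cP_R(A)$ is fully faithful, we get a fiber sequence
\[
\map(W,h_\omega)\to\cZ_R(A)\to\cZ_R(I)\simeq R,
\]
which is split by the unit. Since $h_\omega$ restricts to $R[K]$ on $I$, the first term is the fiber in the statement.

As $\bS[K]$ is compact, Lemma~\ref{lem:base}(ii) identifies the Hurewicz map in degree $-1$ with the map $\pi_0\map(\bS[K],\bS[K])/\Z\to\End(\Z[K])/\Z$, where we divide by the multiples of the identity. The last claim follows.
\end{proof}

\begin{thm}\label{thm:sharp}
Let $n\geq1$ and suppose that $\pi_n\bS\neq0$. There are finite categories $A$ and $B$ with the following properties.
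\begin{enumerate}
\item The linear categories $\Z A$ and $\Z B$ are isomorphic. In particular, $A$ and $B$ have isomorphic categories of representations in every additive category.
\item For every abelian group $G$ we have $\HH^m(B;G)=0$ if $m\geq2$ and $m\neq n+2$.
\item The categories $A$ and $B$ are not strongly stably equivalent.
\end{enumerate}
\end{thm}
\begin{proof}
Represent an element $0\neq\theta\in\pi_n\bS$ by a simplicial map $S^{d+n}\to S^d$ between triangulated spheres, with $d\geq2$. Its mapping cone is modeled by a finite simplicial set $X_0$ of dimension $N=d+n+1$. Put $X=X_0\vee\Delta^N/\partial\Delta^N$. The augmented chain complex of $X$ is degreewise finitely generated free, with homology $\Z$ in degree $d$ and $\Z^2$ in degree $N$. It is therefore isomorphic to
\[
D(0)\oplus S(d)\oplus S(N)^2\oplus\bigoplus_{m=1}^ND(m)^{r_m}
\]
for some $r_m\geq0$. Let $Y$ be the wedge of $\Delta^d/\partial\Delta^d$, two copies of $\Delta^N/\partial\Delta^N$, and $r_m$ copies of $\Delta^m/\Lambda^m_0$ for each $m$. It has the same augmented chain complex, so $\Z[X]\cong\Z[Y]$. Hence $A=A(X)$ and $B=A(Y)$ satisfy (i).

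For $m\geq2$, Lemma~\ref{lem:center} gives $\HH^m(B;\Z)\cong\Ext^{m-1}(\Z[Y],\Z[Y])$. By \eqref{eq:ext} this is $\Z^2$ for $m=n+2$ and zero otherwise. Since $B$ is finite, (ii) follows from the universal coefficient theorem.

By Proposition~\ref{prop:morita} and Lemma~\ref{lem:center}, for (iii) it suffices to show that all endomorphisms of $\Z[Y]$ lift to $\bS[Y]$, while some endomorphism of $\Z[X]$ does not lift to $\bS[X]$.

The object $\bS[Y]$ is the sum of $\bS[\Delta^0]$ and the reduced parts of the wedge summands, and this lifts the decomposition displayed above. So we may consider maps between two summands. If the source is some $D(m)$, then the derived Hom over $\Z I$ is concentrated in degree zero, and all maps lift by Lemma~\ref{lem:base}(i) and (ii). The remaining maps are multiples of the identities of $S(d)$ and $S(N)$, or of the inclusion $S(d)\to D(d+1)$. This inclusion is induced by the zeroth face $\Delta^d/\partial\Delta^d\to\Delta^{d+1}/\Lambda^{d+1}_0$, so it lifts as well.

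Turning to $X$, note that for a simplicial set $K$ of dimension at most $N$ the colimit of $R[K]$ over $\Delta_{\leq N}\op$ agrees with its colimit over $\Delta\op$, which is $R\otimes\Sigma^\infty_+|K|$. Indeed, this is true for the representable $\Delta^m$ with $m\leq N$, and it follows in general by attaching cells. Let $\varphi$ be the chain endomorphism which projects onto the summand $S(N)$ belonging to $\Delta^N/\partial\Delta^N$ and sends its generator to a cycle generating $H_N(X_0)$. If $\varphi$ lifted to $\bS[X]$, then taking colimits would give a self-map of $\Sigma^\infty_+|X|$ inducing $\varphi$ on $H_N$. One of its components would be a map $\Sigma^N\bS\to\Sigma^\infty|X_0|$ of degree one on the top cell. This would split the cofiber sequence of $\theta$, contradicting $\theta\neq0$.
\end{proof}

\appendix
\section{From $\infty$-categories to derivators}\label{sec:der}

It remains to prove Proposition~\ref{prop:morita}. Some care is needed, since exact morphisms of derivators need not preserve infinite colimits. We therefore connect $\D^A$ and $\D^B$ by restriction morphisms alone.

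We use the same symbol for a presentable $\infty$-category and for its homotopy derivator. We write $\Hom_!$ for categories of cocontinuous morphisms and $\ast$ for the terminal category. The following two results are known for every stable derivator $\D$.
\begin{enumerate}
\item[(U)] For every small category $E$, evaluation at the coherent diagram $h$ is an equivalence $\Hom_!(\cP_\bS(E),\D)\simeq\D(E)$. This combines theorems of Cisinski \cite{Cis08} and Heller \cite{Hel}; see \cite[Appendix~A]{CT}, and \cite[Main Theorem~2]{Col} for stabilization without the assumption that derivators are strong.
\item[(L)] If $\cP\to\cP'$ is presented by the left Bousfield localization of a left proper cellular model category at a set of maps, then $\Hom_!(\cP',\D)\to\Hom_!(\cP,\D)$ is an equivalence onto the morphisms inverting these maps \cite[Thm.~4.4]{Tab}. This applies to iterated localizations of $\cP_\bS(E)$.
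\end{enumerate}

\begin{proof}[Proof of Proposition~\ref{prop:morita}]
If $A$ and $B$ are strongly stably equivalent, then the homotopy derivators of $\Sp^A$ and $\Sp^B$ are equivalent. By \cite{Ren}, combinatorial model categories with equivalent derivators are connected by Quillen equivalences, so $\Sp^A\simeq\Sp^B$ as $\infty$-categories. Since $\Sp^A=\cP_\bS(A\op)$, passing to colimit-preserving functors into $\Sp$ gives $\cP_\bS(A)\simeq\cP_\bS(B)$.

For the converse, let $\Delta/S$ denote the category of simplices of a simplicial set $S$. The last vertex map $\Delta/S\to S$ is natural in $S$, and it is a localization at the morphisms which preserve the last vertex \cite[Prop.~7.3.15]{Cis19}. Let $\D^{[S]}\subseteq\D^{\Delta/S}$ be the full subprederivator of diagrams which invert these morphisms. It is strictly functorial in $S$ and $2$-functorial in $\D$. If $S$ is a small $\infty$-category, then $\cP_\bS(S)=\Fun(S\op,\Sp)$ is the localization of $\cP_\bS(\Delta/S)$ at the shifts of the images of these morphisms under $h$. So (U) and (L) give
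\begin{equation}\label{eq:simplices}
\Hom_!(\cP_\bS(S),\D)\simeq\D^{[S]}(\ast).
\end{equation}
If $S=E$ is a category, we compare this with (U), for $\D$ and all its shifts, and find that restriction $\D^E\to\D^{[E]}$ is an equivalence. Consequently, $X\in\D^{[S]}$ and a map $\sigma\colon E\to S$ determine a diagram $X_\sigma\in\D^E$ up to isomorphism. If $X$ corresponds to the morphism $G$ under \eqref{eq:simplices}, then $X_\sigma\cong G(h\sigma)$.

Now identify $\cP_\bS(A)$ and $\cP_\bS(B)$ with a single $\infty$-category $\cP$. Let $\cK$ be a small model of its compact objects, so that the representables define maps $\alpha\colon A\to\cK$ and $\beta\colon B\to\cK$. Let $\D^{[\cK],\exx}\subseteq\D^{[\cK]}$ consist of those $X$ such that $X_\sigma$ is zero whenever $\sigma$ is a zero object of $\cK$, and cocartesian whenever $\sigma$ is a pushout square in $\cK$. Exact morphisms of derivators preserve these conditions.

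The $\infty$-category $\cP\simeq\Fun^{\exx}(\cK\op,\Sp)$ is the localization of $\cP_\bS(\cK)$ at the shifts of $0\to h_0$ and of the maps $h_y\sqcup_{h_x}h_z\to h_{y\sqcup_xz}$, and the localization functor sends $h_x$ to $x$. By (L), the equivalence \eqref{eq:simplices} thus restricts to $\Hom_!(\cP,\D)\simeq\D^{[\cK],\exx}(\ast)$. Under it, $X\mapsto X_\alpha$ and $X\mapsto X_\beta$ become the equivalences (U) for $A$ and for $B$. Applying this to all shifts of $\D$, we see that the four restriction morphisms
\[
\D^A\longrightarrow\D^{[A]}\longleftarrow\D^{[\cK],\exx}\longrightarrow\D^{[B]}\longleftarrow\D^B
\]
are equivalences. Each of them is pseudo-natural with respect to exact morphisms. A pseudo-natural transformation whose components are equivalences has a pseudo-natural inverse, so we obtain a strong stable equivalence.
\end{proof}

\end{document}
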